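\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\LL}{\mathsf L}
\newcommand{\nm}{\nabla_{\!-}}
\newcommand{\Chol}{\mathscr C^1_{\mathrm{hol}}}

\title{A short proof of the $\mathscr C^\infty$-holomorphic KAM theorem for analytic billiard-like maps and of the rigidity of Mather's $\beta$-function}
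\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kac's question about the shape of a drum has a dynamical counterpart: how much of a billiard is recorded by Mather's $\beta$-function? Fierobe, Kaloshin and Trujillo showed that, for an analytic billiard-like map, the values of $\beta$ on a positive measure set of small Diophantine numbers determine its values on all of them. This rests on their main theorem, which extends the KAM curves $\mathscr C^\infty$-holomorphically to a complex set of rotation numbers.

We give a short self-contained proof of that theorem. The Fourier modes of the generating function are graded by a formal parameter, and each Newton step doubles the number of exact terms. The proof needs no normal form, no sequence of changes of variables and no estimate of a quadratic remainder. We also correct one norm bound in the statement, which fails for some maps of order $2$.
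\end{abstract}

\section{Introduction}

Kac \cite{Kac} asked whether the Laplace spectrum of a planar domain determines the domain. For a convex billiard, the natural dynamical data are the maximal lengths of periodic orbits with given rotation numbers. They are encoded by \emph{Mather's $\beta$-function}, the minimal average action as a function of the rotation number \cite{MF,Sib}. Its jet at $0$ encodes the Marvizi--Melrose invariants \cite{MM,Sib}.

One may then ask how much of $\beta$ must be known in order to recover the rest. Consider Lazutkin's set of Diophantine numbers \cite{Laz},
\[
D(\gamma,\tau)=\{\omega\in\R:\ |n\omega-m|\ge\gamma|m|n^{-\tau}\ \text{ for all } m\in\Z,\ n\ge1\}.
\]
Fierobe, Kaloshin and Trujillo \cite{FKT} proved that, for analytic billiard-like maps and small $\varrho$, the restriction of $\beta$ to $D(\gamma,\tau)\cap(0,\varrho)$ is determined by its values on any subset of positive measure. They deduce this from their main theorem: Lazutkin's invariant curves belong to a $\mathscr C^\infty$-holomorphic family, indexed by a compact set of complex rotation numbers. For standard maps, $\mathscr C^1$-holomorphic families were constructed by Carminati, Marmi and Sauzin \cite{CMS} and applied to $\beta$ in \cite{CMSS}. Helfter \cite{Hel} has since obtained $\mathscr C^\infty$-holomorphic families in that setting.

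The proof in \cite{FKT} first raises the order of the map by a normal form theorem from \cite{MRT}. It then composes infinitely many changes of variables. At each step five error terms are estimated in $\mathscr C^1$-holomorphic norms, and one of them, an average, requires a separate argument with the invariant form.

Here we give a shorter proof. We rescale the generating function so that the rotation number becomes the small parameter. We then attach the weight $z^{|k|}$ to the $k$-th Fourier mode and solve the Euler--Lagrange equation as a power series in $z$. One linear equation gives the terms of orders $N,\dots,2N-1$ \emph{exactly} from those of lower order. Convergence at $z=1$ follows from a linear recursion $\varepsilon_{j+1}\le(1+\kappa_j)\varepsilon_j$ with $\sum\kappa_j<\infty$. All of this takes place at a fixed rotation number. Regularity in the rotation number comes afterwards, from Cauchy's estimates.

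The ingredients have precedents. The linearized equation is solved as in Levi and Moser \cite{LM} (see also \cite{SZ}), whose scheme underlies \cite{CMS,Hel}. Grading by Fourier degree goes back to Poincar\'e and was used in KAM theory by Giorgilli and Locatelli \cite{GL}. Bustamante and de la Llave \cite{BL} apply Newton's method to power series with trigonometric polynomial coefficients, in order to obtain Gevrey bounds. Shrinking complex neighbourhoods of the frequency set appear in \cite{Arn,Pos} and in \cite{FKT}. Our contribution is to combine these ideas so that the order of vanishing in $z$ replaces all the error estimates.

One clause of \cite[Theorem 3.1]{FKT}, the bound $\|\varphi\|_{\Chol}<\frac12$, is false for some maps of order $2$ (Appendix \ref{app:example}). We prove it for maps of order at least $3$, and for order $2$ we prove it after subtracting an explicit linear term. The other conclusions are proved as stated.

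\section{Preliminaries}

Let $\T=\R/\Z$ and $\T_r=\{x\in\C/\Z:|\im x|<r\}$, and let $B(c,b)$ be the open disc of centre $c$ and radius $b$. We write $\mathscr C^\omega(\T_r,\C^k)$ for the Banach space of bounded holomorphic maps $\T_r\to\C^k$, and $[f]$ for the mean of $f$ over $\T$. Subscripts $x,t,v$ denote partial derivatives.

\subsection{Billiards and billiard-like maps}

\begin{definition}[\cite{FKT}]
An \emph{analytic billiard-like map of order $m\ge2$} is given by a real analytic map and a real analytic one-form on $\T_r\times B(0,b)$,
\[
T(x,y)=(x+y+y^2R_1,\ y+y^3R_2),\qquad \lambda=(y^2+y^3\mu)\,dx+y^2\nu\,dy,
\]
such that $R_1,R_2=O(y^{m-2})$ and $T^*\lambda-\lambda=dS$ for a real analytic function $S$.
\end{definition}

A Birkhoff billiard in Lazutkin's coordinates has order $3$; see \cite[Appendix A]{FKT} for this and three other models. We denote by $|T|$ a common bound for $r$, $1/r$, $1/b$ and the suprema of $|R_1|,|R_2|,|\mu|,|\nu|$. It is finite after an arbitrarily small decrease of $r$ and $b$. Note that $|T|$ includes the one-form, as does the threshold constructed in \cite[Section 4]{FKT}.

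We use the step $t=y+y^2R_1(x,y)$ as a coordinate in place of $y$.

\begin{lemma}\label{lem:gen}
Let $r'<r$. There are $b'>0$ and real analytic functions on $\T_{r'}\times B(0,b')$,
\[
Y(x,t)=t+t^2Y_1,\qquad p(x,y)=y^2+y^3p_1,\qquad H(x,t)=H_0+\tfrac13t^3+t^4H_1,
\]
with $H_0$ constant, such that $y=Y(x,t)$ inverts $t=y+y^2R_1(x,y)$ and, at corresponding points,
\begin{equation}\label{eq:gen}
H_t=p\circ T,\qquad H_t-H_x=p.
\end{equation}
Moreover $1/b'$, $Y_1$, $p_1$ and $H_1$ are bounded in terms of $|T|$ and $r'$.
\end{lemma}

\begin{proof}
The inverse function theorem gives $Y$. Put $g(x,y)=\int_0^y\zeta^2\nu(x,\zeta)\,d\zeta=O(y^3)$. Then $\lambda-dg=p\,dx$ with $p=y^2+O(y^3)$. The function $H=S+g-g\circ T$ satisfies $dH=(p\circ T)(dx+dt)-p\,dx$, which is \eqref{eq:gen}. Hence $H_x(x,0)=0$ and $H=H_0+\int_0^tp\circ T\,dt$. This gives the form of $H$, and the bounds follow from Cauchy's estimates.
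\end{proof}

\subsection{$\mathscr C^1$ and $\mathscr C^\infty$-holomorphic maps}

Let $K\subset\C$ be compact without isolated points, and let $\mathcal B$ be a complex Banach space. A map $f:K\to\mathcal B$ is \emph{$\mathscr C^1$-holomorphic} if there is a continuous $f':K\to\mathcal B$ such that
\[
\Omega_f(\omega,\tilde\omega)=\frac{f(\tilde\omega)-f(\omega)}{\tilde\omega-\omega}-f'(\omega),
\]
extended by $0$ on the diagonal, is continuous on $K\times K$. Its norm is
\[
\|f\|_{\Chol(K)}=\sup|f|+\max\{\sup|f'|,\ \sup|f(\tilde\omega)-f(\omega)|\}+\sup|\Omega_f|.
\]
It is \emph{$\mathscr C^\infty$-holomorphic} if $f,f',f'',\dots$ are all $\mathscr C^1$-holomorphic.

Let $f$ be a $\mathscr C^\infty$ map from an open disc $\Delta\supset K$ to $\mathcal B$. We call it \emph{almost holomorphic along $K$} if $\bar\partial f$ vanishes to infinite order on $K$. This property is preserved by composition with holomorphic maps. By Taylor's formula it implies that $f|_K$ is $\mathscr C^\infty$-holomorphic, with derivatives $\partial^kf$. By the mean value inequality,
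\begin{equation}\label{eq:norms}
\|f\|_{\Chol(K)}\le5\|f\|_{\mathscr C^1(\Delta)}.
\end{equation}

\begin{lemma}\label{lem:sum}
For $j\ge0$, let $f_j$ be holomorphic on the $h_j$-neighbourhood of $K$, where $0<h_j\le1$. Suppose that $M_k=\sum_jh_j^{-k}\sup|f_j|$ is finite for every $k$. Then $\sum f_j$ extends from $K$ to a map $f:\C\to\mathcal B$ which is almost holomorphic along $K$, with $\|f\|_{\mathscr C^k}\le C_kM_k$ for absolute constants $C_k$.
\end{lemma}

\begin{proof}
Take cutoffs $\chi_j$ equal to $1$ near $K$, supported within distance $h_j/2$ of $K$, and with $k$-th derivatives $O(h_j^{-k})$. By Cauchy's estimates $f=\sum\chi_jf_j$ converges in every $\mathscr C^k$ with the stated bound. Each term is holomorphic near $K$.
\end{proof}

\subsection{Quasianalyticity properties}

The following classical result is used only for the application to $\beta$. Its use in small divisor problems is due to Marmi and Sauzin \cite{MS}.

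\begin{theorem}[F. and M. Riesz, Privalov; see \cite{Dur}]\label{thm:riesz}
Let $\mathcal U$ be a Jordan domain with rectifiable boundary. A function continuous on $\overline{\mathcal U}$ and holomorphic in $\mathcal U$, which vanishes on a subset of $\partial\mathcal U$ of positive length, vanishes identically.
\end{theorem}

\section{Main results}

Fix $(\gamma,\tau)\in(0,1)\times[1,+\infty)$ and write $D=D(\gamma,\tau)$. The \emph{complement of diamonds} and its compact pieces are
\[
K(\gamma,\tau)=\{\omega\in\C:\ |\im\omega|\ge\dist(\re\omega,D)\},\qquad \K_\varrho=K(\gamma,\tau)\cap\overline{B(0,\varrho)}.
\]
Since $0\in D$, the set $K(\gamma,\tau)$ contains the imaginary axis. Given a billiard-like map, let $U$ be the periodic function defined by
\begin{equation}\label{eq:U}
U''=\partial_xR_1(\cdot,0)+R_2(\cdot,0),\qquad [U]=0.
\end{equation}
The proof below shows that this equation is solvable. If the order is at least $3$, then $U=0$.

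\begin{theorem}\label{thm:main}
Let $T$ be an analytic billiard-like map of order $m\ge2$ on $\T_r\times B(0,b)$, and let $0<s<r$. There are $\varrho_0,C>0$, depending only on $|T|,\gamma,\tau,s$, with the following property. For $0<\varrho\le\varrho_0$ there is a $\mathscr C^\infty$-holomorphic map $\varphi:\K_\varrho\to\mathscr C^\omega(\T_s,\C^2)$, real for real arguments, such that $\Phi(\theta,\omega)=(\theta,\omega)+\varphi(\omega)(\theta)$ satisfies:
\begin{enumerate}[(i)]
\item $\Phi$ is a diffeomorphism of $\T_s\times\K_\varrho$ onto a subset of $\T_{s+C\varrho}\times B(0,2\varrho)\subset\T_r\times B(0,b)$;
\item $T\Phi(\theta,\omega)=\Phi(\theta+\omega,\omega)$ for all $(\theta,\omega)\in\T_s\times\K_\varrho$;
\item $\|\varphi-(\omega U,0)\|_{\Chol(\K_\varrho)}\le C\varrho<\frac12$.
\end{enumerate}
\end{theorem}

More precisely, $\varphi$ will be defined on $B(0,2\varrho)$ and almost holomorphic along $\K_\varrho$, and $\Phi$ will be a $\mathscr C^\infty$ diffeomorphism of $\T_s\times B(0,2\varrho)$ onto its image. Each $\varphi(\omega)$ extends to a wider strip, which gives a meaning to the right side of (ii).

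\begin{remark}
For $s=r/4$ and small $\varrho$ this is \cite[Theorem 3.1]{FKT}, except that the bound printed there is $\|\varphi\|_{\Chol}<\frac12$. For $m\ge3$ that bound is (iii). For $m=2$ it can fail for every choice of $\varrho$ and $\varphi$; see Appendix \ref{app:example}. The argument in \cite{FKT} obtains it in coordinates where the order has been raised, a case covered by (iii).
\end{remark}

\noindent\textit{Mather's beta function.}
By Lemma \ref{lem:gen}, $h(x_0,x_1)=H(x_0,x_1-x_0)$ is a generating function for $T$. It differs from $S$ by a coboundary. For small steps $t=x_1-x_0>0$ it satisfies the twist condition $\partial_1\partial_2h=-2t+O(t^2)<0$. The sign is reversed for $t<0$, so we consider positive steps only. A configuration is \emph{minimal} if each finite segment minimizes $\sum h(x_k,x_{k+1})$ with fixed endpoints. The number $\beta_T(\omega)$ is the average of $h$ along any minimal configuration of rotation number $\omega$ \cite{MF,Sib}.

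We now recover \cite[Theorems 3.3 and 3.4]{FKT}. In both statements $\varrho$ is small in terms of $\gamma$, $\tau$ and the norms of the maps.

\begin{theorem}\label{thm:beta}
There is a $\mathscr C^\infty$-holomorphic function $\beta_T^*:\K_\varrho\to\C$ which agrees with $\beta_T$ on $D\cap(0,\varrho]$.
\end{theorem}

\begin{proof}
Write $\Phi=(x,y)$ and $t=y+y^2R_1(x,y)$. The function $\beta_T^*=[H(x,t)]$ is almost holomorphic along $\K_\varrho$. If $\omega\in D\cap(0,\varrho]$, then $\omega$ is irrational and $\Phi(\T,\omega)$ is an invariant graph. By equidistribution, $\beta_T^*(\omega)$ is the average action of every orbit on this graph.

These orbits are minimal by the classical argument of Weierstrass \cite{MF}. Let $f$ be the lifted dynamics on the graph, and let $P(x)$ be a primitive of $p$ along it. By \eqref{eq:gen}, the function $h(x_0,x_1)+P(x_0)-P(x_1)$ has zero differential on $\{x_1=f(x_0)\}$, so it is constant there. By the twist condition its $x_1$-derivative has the sign of $x_1-f(x_0)$, so this constant is its minimum. The terms in $P$ telescope along a configuration.
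\end{proof}

\begin{theorem}\label{thm:rigid}
Let $T_1,T_2$ be analytic billiard-like maps. If $\beta_{T_1}=\beta_{T_2}$ on a subset of $D\cap(0,\varrho)$ of positive measure, then $\beta_{T_1}=\beta_{T_2}$ on $D\cap(0,\varrho)$, and $\beta^*_{T_1},\beta^*_{T_2}$ have the same jet at $0$.
\end{theorem}

\begin{proof}
The function $d=\dist(\cdot,D)$ is $1$-Lipschitz and vanishes at $0$. Hence $\{\zeta\in\R:|\zeta|+d(\zeta)<\varrho\}$ is an interval, and
\[
\mathcal U=\{\omega:\ d(\re\omega)<\im\omega<\varrho-|\re\omega|\}
\]
is a Jordan domain bounded by two Lipschitz graphs. Its closure lies in $\K_\varrho$ and its boundary contains $D\cap(-\varrho,\varrho)$. By Theorem \ref{thm:riesz}, $\beta^*_{T_1}-\beta^*_{T_2}$ vanishes on $\overline{\mathcal U}$.
\end{proof}

The usual $\beta$-function of a Birkhoff billiard has the form $c_1\omega+c_2\beta_T(\omega)$, and the same proof applies to it. Equality of the jets at $0$ is what gives the statement on Marvizi--Melrose invariants in \cite[Corollary 3.5]{FKT}.

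\section{Proof of the main result}

We derive Theorem \ref{thm:main} from a perturbative statement about Lagrangians. For a function $f$ of $\theta$, put
\[
f^\pm(\theta)=f(\theta\pm\omega),\qquad \nabla f=\frac{f^+-f}{\omega},\qquad \nm f=\frac{f-f^-}{\omega}.
\]
At $\omega=0$ both quotients mean $f'$. From now on a prime denotes $\partial_\theta$.

\begin{theorem}\label{thm:KAM}
Let $0<s<r$ and $L(x,v)=\frac13v^3+\omega W(x,v,\omega)$, where $W$ is real analytic and bounded by $M$ on $\T_r\times B(1,1)\times B(0,b)$. There are $\varrho_1,C>0$, depending only on $s,r,b,M,\gamma,\tau$, and maps $\bar u,\bar v:\C\to\mathscr C^\omega(\T_s,\C)$, almost holomorphic along $\K_{\varrho_1}$ and of $\mathscr C^1$ norm at most $C$, with the following property. For $\omega\in\K_{\varrho_1}$ we have $[\bar u]=0$, and the functions $x=\theta+\omega\bar u$ and $v=1+\omega\bar v$ satisfy
\begin{equation}\label{eq:EL}
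x^+-x=\omega v,\qquad L_v(x,v)-L_v(x,v)^-=\omega L_x(x,v)
\end{equation}
wherever both sides are defined. They are real when $\theta$ and $\omega$ are real.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $s<s'<r'<r$ divide $[s,r]$ into thirds, and take $Y,p,H$ from Lemma \ref{lem:gen}. Apply Theorem \ref{thm:KAM}, with widths $s'<r'$, to
\[
L(x,v)=\omega^{-3}\big(H(x,\omega v)-H_0\big)=\tfrac13v^3+\omega\,v^4H_1(x,\omega v).
\]
For small $\varrho$ and $|\omega|<2\varrho$, define $\Phi=(x,y)$ with $y=Y(x,\omega v)$. Then
\[
\varphi=(\omega\bar u,\ \omega^2\bar y),\qquad \bar y=\bar v+v^2Y_1(x,\omega v).
\]
Like $\bar u$, the map $\bar y$ is almost holomorphic along $\K_\varrho$, with values in $\mathscr C^\omega(\T_{s'},\C)$ and $\mathscr C^1$ norm at most $C$. So $\varphi$ is $\mathscr C^\infty$-holomorphic on $\K_\varrho$.

(i) On $\T_s\times B(0,2\varrho)$ we have
\[
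\partial_\theta\varphi_1=O(\varrho),\qquad d_\omega\varphi_1=O(1),\qquad \partial_\theta\varphi_2=O(\varrho^2),\qquad d_\omega\varphi_2=O(\varrho).
\]
Thus the lift of $\varphi$ has Lipschitz constant $O(\varrho)$ for the norm $|\theta|+|\omega|/\varrho$, and $\id+\varphi$ is a diffeomorphism onto its image. The inclusion follows from $\varphi=(O(\omega),O(\omega^2))$.

(ii) The case $\omega=0$ is trivial, so let $\omega\ne0$. By the definition of $Y$ and the first equation in \eqref{eq:EL}, $T(x,y)=(x^+,\tilde y)$ for some $\tilde y$. By \eqref{eq:gen} and the second equation in \eqref{eq:EL},
\[
p(x^+,\tilde y)=\omega^2L_v(x,v)=\omega^2(L_v-\omega L_x)(x^+,v^+)=p(x^+,y^+).
\]
Both $\tilde y$ and $y^+$ are $\omega+O(\omega^2)$, and $\partial_yp=2\omega+O(\omega^2)$ on the segment joining them. Hence $\tilde y=y^+$.

(iii) Written in components, (ii) reads
\[
\nabla\bar u=\bar y+(y/\omega)^2R_1\circ\Phi,\qquad \nabla\bar y=(y/\omega)^3R_2\circ\Phi.
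\]
Letting $\omega\to0$ along the imaginary axis shows that $\bar u(0)$ solves \eqref{eq:U}, so $\bar u(0)=U$. The map $\varphi-(\omega U,0)=\big(\omega(\bar u-\bar u(0)),\,\omega^2\bar y\big)$ has $\mathscr C^1$ norm $O(\varrho)$ on $B(0,2\varrho)$, and \eqref{eq:norms} concludes the proof.
\end{proof}

It remains to prove Theorem \ref{thm:KAM}. Below, $C$ denotes constants depending only on $s,r,b,M,\gamma,\tau$.

\subsection{Sketch of the proof of Theorem \ref{thm:KAM}}

We multiply the $k$-th Fourier mode of $W$ by $z^{|k|}$, solve \eqref{eq:EL} in powers of $z$, and set $z=1$ at the end. The coefficient of $z^n$ is a trigonometric polynomial of degree at most $n$. So passing from order $N$ to order $2N$ involves only the first $2N$ small divisors, and costs a power of $N$. The new terms are divisible by $z^N$, so a slight decrease of the radius in $z$ more than repays this cost. They are also holomorphic in $\omega$ within a polynomially small distance of $\K_{\varrho_1}$, and Lemma \ref{lem:sum} then gives the regularity.

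\subsection{Notations}

Put $\sigma=(r-s)/4$ and $e_k(\theta)=e^{2\pi ik\theta}$. Let $\A$ be the algebra of formal series
\[
f=\sum_{n\ge0}\sum_{|k|\le n}f_{n,k}\,z^ne_k,\qquad\text{with}\qquad \|f\|_\alpha=\sum_{n,k}|f_{n,k}|\,e^{2\pi\alpha n}.
\]
We write $f=O(z^N)$ if $f_{n,k}=0$ for all $n<N$. The norms $\|\cdot\|_\alpha$ are submultiplicative, and
\begin{equation}\label{eq:gain}
\|f\|_{\alpha-\zeta}\le e^{-2\pi\zeta N}\|f\|_\alpha\qquad\text{if } f=O(z^N)\text{ and }\zeta\ge0.
\end{equation}
Since $|k|\le n$, setting $z=1$ is an algebra morphism of norm $1$ from $\{f:\|f\|_s<\infty\}$ to $\mathscr C^\omega(\T_s,\C)$.

The mean, the derivative, the shifts and the difference quotients act on $\A$ term by term. In particular,
\[
\nabla e_k=d_ke_k,\qquad \nm e_k=-d_{-k}e_k,\qquad\text{where } d_k(\omega)=\frac{e^{2\pi ik\omega}-1}{\omega}
\]
is an entire function of $\omega$. If $u\in\A$ has zero mean, then $u=O(z)$, and we put
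\[
\|u\|^*_\alpha=\|u'\|_\alpha+\|\nabla u'\|_\alpha\ \ge\ \|u\|_\alpha+\|\nabla u\|_\alpha.
\]

Expand $W=\sum W_{k,l}(\omega)e^{2\pi ikx}(v-1)^l$, so that $|W_{k,l}|\le Me^{-2\pi r|k|}$. Define
\[
W^z=\sum_{k,l}W_{k,l}\,z^{|k|}e^{2\pi ikx}(v-1)^l,\qquad L^z=\tfrac13v^3+\omega W^z.
\]
Given $u\in\A$ of zero mean, substitute $x=\theta+u$ and $v=1+\nabla u$ in $L^z$ and its partial derivatives. This gives elements $\LL,\LL_x,\LL_v,\dots$ of $\A$. The equation to be solved is
\[
E(u):=\LL_x-\nm\LL_v=0.
\]
Note that $E(0)=O(z)$, because $L^z$ does not depend on $x$ when $z=0$.

If $\alpha\le s+2\sigma$ and $\|u\|_\alpha\le\sigma$, then $\|z^{|k|}e^{2\pi ikx}\|_\alpha\le e^{2\pi|k|(r-\sigma)}$. Summing over $k$ and $l$, we get
\begin{equation}\label{eq:W}
\|\partial_x^i\partial_v^jW^z(x,v)\|_\alpha\le C\quad\text{for } i+j\le2,\qquad\text{if }\alpha\le s+2\sigma\text{ and }\|u\|^*_\alpha\le\min\{\sigma,\tfrac12\}.
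\end{equation}

Finally, consider the decreasing sequence of open sets
\[
\Omega_N=\{\omega\in B(0,1):\ |k\omega-m|>\tfrac\gamma4N^{-\tau}\ \text{ for } 1\le k\le N,\ m\in\Z\setminus\{0\}\}.
\]

\subsection{Proof of Theorem \ref{thm:KAM}}

The following step is proved in Section \ref{sec:step}.

\begin{proposition}\label{prop:step}
There are constants $0<\delta<\min\{b,\sigma,\frac12\}$ and $C_*$, depending only on $s,r,b,M,\gamma,\tau$, with the following property. Let $N\ge1$, $\omega\in\Omega_{2N}$ and $0\le\alpha\le s+2\sigma$. Suppose that $u\in\A$ has zero mean and
\[
E(u)=O(z^N),\qquad \varepsilon:=|\omega|+\|u\|^*_\alpha\le\delta.
\]
Then there is $\xi\in\A$ of zero mean, involving only the powers $z^N,\dots,z^{2N-1}$, such that
\[
E(u+\xi)=O(z^{2N}),\qquad \|\xi\|^*_\alpha\le C_*N^{2\tau+1}\varepsilon.
\]
If the coefficients of $u$ are holomorphic in $\omega$, so are those of $\xi$. If $\omega$ and $u$ are real, so is $\xi$.
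\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:KAM}]
\textit{Sequences of parameters.} For $j\ge0$ put
\[
\alpha_j=s+\sigma+\frac{\sigma}{j+1},\qquad
\kappa_j=C_*2^{(2\tau+1)j}\exp\Big(-\frac{2\pi\sigma\,2^j}{(j+1)(j+2)}\Big),\qquad
P_j=\prod_{i<j}(1+\kappa_i).
\]
Since $\sum\kappa_j<\infty$, the $P_j$ increase to a finite limit $P$. Let $\varrho_1=\delta/(2P)$.

\medskip\noindent\textit{Sequences of maps.} Starting from $u_0=0$, we construct $u_j$ of zero mean, holomorphic in $\omega\in\Omega_{2^j}\cap B(0,2\varrho_1)$, with
\[
E(u_j)=O(z^{2^j}),\qquad \varepsilon_j:=|\omega|+\|u_j\|^*_{\alpha_j}\le P_j|\omega|.
\]
Given $u_j$, we have $\varepsilon_j\le\delta$. For $\omega\in\Omega_{2^{j+1}}\cap B(0,2\varrho_1)$, Proposition \ref{prop:step} with $N=2^j$ and $\alpha=\alpha_j$ gives a correction $\xi_j$. We set $u_{j+1}=u_j+\xi_j$. By \eqref{eq:gain},
\[
\|\xi_j\|^*_{\alpha_{j+1}}\le\kappa_j\varepsilon_j,\qquad\text{hence}\qquad \varepsilon_{j+1}\le(1+\kappa_j)\varepsilon_j.
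\]
This completes the induction. Since $\alpha_{j+1}\ge s+\sigma$, a second use of \eqref{eq:gain} gives
\begin{equation}\label{eq:decay}
\|\xi_j\|^*_s\le P|\omega|\,e^{-2\pi\sigma2^j}.
\end{equation}

\noindent\textit{The limit.} By Lemma \ref{lem:div}(b) below, $\xi_j$ is defined on the $h_j$-neighbourhood of $\K_{\varrho_1}$, where $h_j=\min\{\varrho_1,\gamma/4\}\,2^{-(\tau+1)(j+1)}$. By \eqref{eq:decay}, the map $f_j=\omega^{-1}(\xi_j,\nabla\xi_j)|_{z=1}$ has a removable singularity at $\omega=0$. It is holomorphic on that neighbourhood, with values in $\mathscr C^\omega(\T_s,\C^2)$, and is bounded by $Pe^{-2\pi\sigma2^j}$. Lemma \ref{lem:sum} provides an almost holomorphic extension $(\bar u,\bar v)$ of $\sum f_j$, with $\mathscr C^1$ norm at most $C$.

Fix $\omega\in\K_{\varrho_1}$. The series $u=\sum\xi_j$ satisfies $E(u)=0$ and $\|u\|^*_s\le\delta$. By \eqref{eq:W}, $\LL_x$ and $\LL_v$ have finite $\|\cdot\|_s$ norm. Setting $z=1$ turns $u,\nabla u,\LL_x,\LL_v$ into $\omega\bar u$, $\omega\bar v$, $L_x(x,v)$, $L_v(x,v)$. The identities $v=1+\nabla u$ and $\LL_x=\nm\LL_v$ hold for each Fourier mode, so they persist at $z=1$ and give \eqref{eq:EL}. Zero mean and reality pass to the limit.
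\end{proof}

\section{KAM step -- Proof of Proposition \ref{prop:step}}\label{sec:step}

We work in the quotient of $\A$ by the terms $O(z^{2N})$. The norm of a class is the $\|\cdot\|_\alpha$ norm of its truncation. It is still submultiplicative, and we denote it by $\|\cdot\|$. Only modes with $|k|<2N$ occur, so $\partial_\theta$ has norm at most $4\pi N$. By Lemma \ref{lem:div}(a), $\nabla$ and $\nm$ are invertible on elements of zero mean, and
\begin{equation}\label{eq:inv}
\|\nabla^{-1}\|,\ \|\nm^{-1}\|\le CN^\tau.
\end{equation}

\noindent\textit{Two identities.} Write $E=E(u)$ and $\eta=x'=1+u'$, so that $\nabla\eta=v'$. We use the rules
\[
f^+=f+\omega\nabla f,\qquad \nabla(fg)=f^+\nabla g+g\nabla f,\qquad \nm(f^+g)=f\nm g+g\nabla f.
\]
The last rule and the chain rule $\LL'=\eta\LL_x+v'\LL_v$ give $\eta E=\LL'-\nm(\eta^+\LL_v)$. Since $[\LL']=0$, this reads
\begin{equation}\label{eq:first}
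\eta E=-\nm G,\qquad\text{where}\quad G=\eta^+\LL_v-[\eta^+\LL_v]-\nm^{-1}\LL'.
\end{equation}

The linearization of $E$ at $u$ is
\[
\J g=\LL_{xx}g+\LL_{xv}\nabla g-\nm(\LL_{xv}g+\LL_{vv}\nabla g).
\]
By the same rule, $f\J g+\nm\big(f^+(\LL_{xv}g+\LL_{vv}\nabla g)\big)$ is symmetric in $f$ and $g$. Hence
\[
f\J g-g\J f=-\nm\big((\LL_{vv}-\omega\LL_{xv})(f\nabla g-g\nabla f)\big).
\]
Differentiating $E$ in $\theta$ gives $\J\eta=E'$. Taking $f=\eta$ and $g=\eta w$, we obtain the identity of Levi and Moser:
\begin{equation}\label{eq:second}
\eta\J(\eta w)=\eta wE'-\nm(a\nabla w),\qquad\text{where}\quad a=(\LL_{vv}-\omega\LL_{xv})\,\eta\,\eta^+.
\end{equation}

\noindent\textit{Construction of $\xi$.} By \eqref{eq:W} and the definition of $\varepsilon$, each of
\[
\eta-1,\quad \eta^+-1,\quad v',\quad \LL_x,\quad \LL_v-1,\quad \LL',\quad a-2
\]
has norm at most $C\varepsilon$. We fix $\delta$ so small that $\eta$, $a$ and $[1/a]$ are invertible by Neumann series, with inverses of norm at most $4$. Define
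\[
c=\frac{[G/a]}{[1/a]},\qquad w_0=\nabla^{-1}\Big(\frac{c-G}{a}\Big),\qquad w=w_0-[\eta w_0],\qquad \xi=\eta w.
\]
The choice of $c$, which does not depend on $\theta$, gives $(c-G)/a$ zero mean. Also $[\xi]=0$, because $[\eta]=1$. These formulas preserve holomorphy in $\omega$ and reality.

Since $E=O(z^N)$ and $[G]=0$, equation \eqref{eq:first} gives $G=O(z^N)$. Therefore $c$, $w$ and $\xi$ are $O(z^N)$. A product of two such terms vanishes in the quotient, so $E(u+\xi)=E+\J\xi$ and $\xi E'=0$ there. By \eqref{eq:first} and \eqref{eq:second},
\[
\eta\,E(u+\xi)=-\nm G-\nm(c-G)=0.
\]
Thus the truncation of $\xi$ satisfies $E(u+\xi)=O(z^{2N})$ in $\A$.

\medskip\noindent\textit{Norm of $\xi$.} Applying \eqref{eq:inv} twice, we get
\[
\|G\|,\ \|\nabla w\|\le CN^\tau\varepsilon,\qquad \|w\|\le CN^{2\tau}\varepsilon.
\]
So $\xi=\eta w$ and $\nabla\xi=\eta^+\nabla w+v'w$ have norm at most $CN^{2\tau}\varepsilon$. One derivative in $\theta$ costs a factor $4\pi N$, which gives $\|\xi\|^*_\alpha\le C_*N^{2\tau+1}\varepsilon$. \qed

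\section{Small divisors and diamonds}

\begin{lemma}\label{lem:div}
Let $N\ge1$.
\begin{enumerate}[(a)]
\item If $\omega\in\Omega_N$ and $1\le|k|\le N$, then $|d_k(\omega)|\ge c_0\gamma N^{-\tau}$, where $c_0>0$ is absolute.
\item $\Omega_N$ contains every point of $B(0,1)$ within distance $\frac\gamma4N^{-\tau-1}$ of $K(\gamma,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There is $c_1>0$ such that $|e^{2\pi i\zeta}-1|\ge c_1\min\{1,\dist(\zeta,\Z)\}$ for all $\zeta\in\C$. Indeed the left side is periodic, has simple zeros exactly on $\Z$, and stays away from $0$ as $|\im\zeta|\to\infty$. For $\omega\in\Omega_N$,
\[
\dist(k\omega,\Z)\ge\min\{|\omega|,\tfrac\gamma4N^{-\tau}\}\ge\tfrac\gamma4N^{-\tau}|\omega|.
\]
Dividing by $|\omega|$ gives the claim for $\omega\neq0$, and the case $\omega=0$ follows by continuity.

(b) Let $\omega\in K(\gamma,\tau)$, and choose $\omega_0\in D$ with $|\re\omega-\omega_0|\le|\im\omega|$. For $1\le k\le N$ and $m\ne0$,
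\[
\gamma N^{-\tau}\le|k\omega_0-m|\le|k\re\omega-m|+k|\im\omega|\le\sqrt2\,|k\omega-m|.
\]
Moving $\omega$ by at most $\frac\gamma4N^{-\tau-1}$ changes $k\omega$ by at most $\frac\gamma4N^{-\tau}$, and $\frac1{\sqrt2}-\frac14>\frac14$.
\end{proof}

\appendix
\section{An example of order $2$}\label{app:example}

We show that the term $(\omega U,0)$ cannot be omitted from Theorem \ref{thm:main}(iii). Fix $M\ge1$, and let
\[
A(x,y)=(x+y,y),\qquad \Psi(x,y)=(x+My\sin2\pi x,\ y).
\]
For small $b$, the map $T=\Psi A\Psi^{-1}$ is billiard-like of order $2$ on $\T_r\times B(0,b)$, with $\lambda=(\Psi^{-1})^*(y^2dx)$.

Let $\varphi$ be any $\mathscr C^1$-holomorphic map on any $\K_\varrho$ for which (ii) holds. For small imaginary $\omega\ne0$, the pair $(X,Y)=\Psi^{-1}\Phi$ satisfies $Y^+=Y$ and $X^+-X=Y$. Comparing Fourier coefficients gives $Y=\omega$ and $X=\theta+c(\omega)$, where $c=[\varphi_1]$ is bounded. Hence
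\[
\varphi_1(\theta,\omega)-\varphi_1(\theta+\tfrac12,\omega)=2M\omega\sin2\pi(\theta+c(\omega)).
\]
The right side tends to $0$ with $\omega$, and its supremum over $\theta\in\T$ is at least $2M|\omega|$. Dividing by $\omega$ and letting $\omega\to0$ gives $\sup_{\T}|\partial_\omega\varphi_1(\cdot,0)|\ge M$. Thus $\|\varphi\|_{\Chol(\K_\varrho)}\ge M$.

\begin{thebibliography}{99}

\bibitem{Arn} V.~I. Arnold, \emph{Small denominators I. Mappings of the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.

\bibitem{BL} A.~P. Bustamante and R. de la Llave, \emph{Gevrey estimates for asymptotic expansions of tori in weakly dissipative systems}, arXiv:2010.06006.

\bibitem{CMS} C. Carminati, S. Marmi and D. Sauzin, \emph{There is only one KAM curve}, Nonlinearity 27 (2014); arXiv:1104.2979.

\bibitem{CMSS} C. Carminati, S. Marmi, D. Sauzin and A. Sorrentino, \emph{On the regularity of Mather's $\beta$-function for standard-like twist maps}, arXiv:2003.01402.

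\bibitem{Dur} P.~L. Duren, \emph{Theory of $H^p$ spaces}, Academic Press, 1970, Chapters 2, 3 and 10.

\bibitem{FKT} C. Fierobe, V. Kaloshin and F. Trujillo, \emph{Rigidity of Mather's $\beta$-function on a KAM set for analytic billiards-like maps and unique quasianalytic continuation}, arXiv:2608.15401.

\bibitem{GL} A. Giorgilli and U. Locatelli, \emph{Kolmogorov theorem and classical perturbation theory}, Z. Angew. Math. Phys. 48 (1997), 220--261.

\bibitem{Hel} M. Helfter, \emph{Jet rigidity of Mather's $\beta$-function and complexified KAM curves holomorphic in potential for analytic standard maps}, arXiv:2609.15617.

\bibitem{Kac} M. Kac, \emph{Can one hear the shape of a drum?}, Amer. Math. Monthly 73 (1966), 1--23.

\bibitem{Laz} V.~F. Lazutkin, \emph{The existence of caustics for a billiard problem in a convex domain}, Math. USSR Izv. 7 (1973), 185--214.

\bibitem{LM} M. Levi and J. Moser, \emph{A Lagrangian proof of the invariant curve theorem for twist mappings}, Proc. Sympos. Pure Math. 69 (2001), 733--746.

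\bibitem{MS} S. Marmi and D. Sauzin, \emph{A quasianalyticity property for monogenic solutions of small divisor problems}, Bull. Braz. Math. Soc. 42 (2011); arXiv:0706.0138.

\bibitem{MRT} P. Mart\'in, R. Ram\'irez-Ros and A. Tamarit-Sariol, \emph{On the length and area spectrum of analytic convex domains}, Nonlinearity 29 (2016), 198--231.

\bibitem{MM} S. Marvizi and R. Melrose, \emph{Spectral invariants of convex planar regions}, J. Differential Geom. 17 (1982), 475--502.

\bibitem{MF} J.~N. Mather and G. Forni, \emph{Action minimizing orbits in Hamiltonian systems}, Lecture Notes in Math. 1589, Springer, 1994, 92--186.

\bibitem{Pos} J. P\"oschel, \emph{Integrability of Hamiltonian systems on Cantor sets}, Comm. Pure Appl. Math. 35 (1982), 653--696.

\bibitem{SZ} D. Salamon and E. Zehnder, \emph{KAM theory in configuration space}, Comment. Math. Helv. 64 (1989), 84--132.

\bibitem{Sib} K.~F. Siburg, \emph{The principle of least action in geometry and dynamics}, Lecture Notes in Math. 1844, Springer, 2004.

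\end{thebibliography}

\end{document}
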